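\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\In}{\operatorname{In}}

\begin{document}

\title[Induction and Enumeration Principles]{Induction and Enumeration Principles for K-finite Sets without the Axiom of Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in intuitionistic type theory without the axiom of infinity, that K-finite sets admit induction on cardinality. This answers a question of Blass, and it is the strongest bijection-invariant extension of his induction principle. We then prove that it is always conservative to assume that a given K-finite set is enumerated by a decidable finite linear order. We also determine the strength of the dual pigeonhole principle for uncomplemented subsets.
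\end{abstract}

\maketitle

\section{Introduction}

Course-of-values induction allows one, when proving a property of a finite set, to take the property for granted for all smaller sets. In constructive logic, ``smaller'' has several inequivalent meanings. Moreover, the usual justification, which lists the elements of the set and counts the list, requires a supply of natural numbers. We ask how much of the principle, and how much of its justification, survives without that supply.

Our framework is intuitionistic type theory, the internal logic of elementary topoi \cite{J,LS}, with no axiom of infinity. ``Finite'' always means K-finite (Kuratowski-finite).

Blass \cite[Theorem 1]{B} proved the induction principle in which ``smaller'' means ``complemented proper subset.'' He used it to obtain a dual pigeonhole principle conjectured by B\'enabou and Loiseau \cite{BL}. He showed that ``complemented'' can be replaced by ``finite'' when the natural numbers are available, and he asked whether this can be done without them. He also exhibited an obstacle to the usual argument, namely a topos with a finite object whose size is not bounded by any decidable finite set. Later work on Noetherian sets \cite{CS,FUV} yields related principles, such as induction along the removal of points, but it relies on lists or natural numbers. Freyd \cite{F} studied substitutes for the natural numbers in arbitrary topoi. We know of no earlier answer to Blass's question.

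Our first purpose is to answer it affirmatively, in an optimal form. One may take ``$B$ is smaller than $A$'' to mean merely that $A$ has no one-to-one map into $B$, and one may replace finite sets by arbitrary subsets of finite sets. No larger bijection-invariant relation between finite sets supports induction.

Our second purpose is to remove the obstacle for all arguments at once. We show that every topos with a finite object $A$ has a conservative logical extension in which $A$ is a quotient of a decidable finite linear order. Thus, in proving any statement whatever about $A$, one may write $A=\{a_0,\dots,a_{n-1}\}$ and use induction up to $n$ and arbitrary higher types over $\{0,\dots,n-1\}$. The conclusion is then provable with no axiom of infinity.

Section 2 collects terminology and known facts. The induction principle and its optimality are in Section 3. Section 4 states the enumeration principle and introduces a coding of sequences, and Sections 5 and 6 contain the two halves of its proof. Section 7 shows that complementedness, which is dispensable in Blass's induction principle, is not dispensable in his dual pigeonhole principle.

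\section{Preliminaries}

In Section 3, sets are subsets of an arbitrary fixed type $U$. A subset $B$ of $A$ is \emph{proper} if $A-B$ is inhabited, and \emph{complemented} if $A=B\cup(A-B)$. The \emph{finite} sets form the smallest family that contains $\emptyset$ and is closed under $Z\mapsto Z\cup\{a\}$. Following \cite{B}, we call the associated method of proof \emph{ordinary} induction. A set is \emph{subfinite} if it is included in a finite set, and \emph{decidable} if its equality relation is decidable.

Finite sets are closed under images, binary unions and complemented subsets. For finite $W$, ordinary induction gives
\begin{align}
\forall x\in W\,(\varphi(x)\lor\psi)&\implies(\forall x\in W\,\varphi(x))\lor\psi,\label{or}\\
\forall x\in W\,\neg\neg\varphi(x)&\implies\neg\neg\forall x\in W\,\varphi(x).\label{dns}
\end{align}

Decidable finite sets obey the rules of classical finite combinatorics, even without the axiom of infinity; see \cite{AL}. In particular, their finite subsets are complemented, and none of them maps one-to-one into a proper subset. Given two of them, $B$ and $F$, either $B$ maps one-to-one into $F$ or $F+1$ maps one-to-one into $B$.

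Suppose we wish to prove a negation concerning several subfinite sets. By \eqref{dns}, we may assume that some finite set including them all is decidable and that each of them is complemented in it. They are then decidable and finite. We refer to this step by saying that \emph{we may count}.

A \emph{finite ordinal} is a finite set with an irreflexive, transitive relation $<$ such that $x<y$ or $x=y$ or $y<x$ for all $x,y$. It is decidable, and it admits induction, recursion and finite choice. Sums, products and exponentials of finite ordinals, ordered lexicographically, are finite ordinals. If $n$ is a finite ordinal, we write $j\le n$ to mean that $j$ ranges over its finite initial segments.

We need two facts from topos theory. First, every topos $\E$ admits a surjective geometric morphism from a Boolean topos; ``surjective'' means that the inverse image functor is conservative. This is Barr's theorem (\cite{Ba}, \cite[\S7.5]{J}). Second, the object $KA$ of finite subsets of $A$ is the free join-semilattice on $A$, and inverse image functors preserve both this construction and finiteness \cite[9.16, 9.17]{J}.

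\section{The Strongest Induction Principle}

In this section we answer Blass's question and identify the best possible answer. Write $B\prec A$ if there is no one-to-one map from $A$ into $B$. Write $A\le B$ for the negation of $B\prec A$.

\begin{theorem}\label{ind}
Let $\X$ be a family of sets. Suppose that a subfinite set $A$ belongs to $\X$ whenever all subfinite $B\prec A$ belong to $\X$. Then every subfinite set belongs to $\X$. The same holds with ``finite'' in place of ``subfinite'' throughout.
\end{theorem}

The point of the proof is to use finite sets themselves as bounds on size and to compare sizes only under a double negation.

\begin{proof}
We first observe that, for subfinite $A,B$ and finite $F$,
\begin{equation}\label{drop}
A\le F\cup\{p\}\ \text{ and }\ B\prec A\quad\implies\quad B\le F.
\end{equation}
The conclusion is a negation, so we may count, and we may assume that a one-to-one map $A\to F\cup\{p\}$ is given. If $B$ had no one-to-one map into $F$, there would be one-to-one maps $A\to F\cup\{p\}\to F+1\to B$, contrary to $B\prec A$.

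Now we show, by ordinary induction on $F$, that every subfinite $A\le F$ is in $\X$. If $A\le\emptyset$, then $A$ is empty. There is then no $B\prec A$, and so $A\in\X$. If $A\le F\cup\{p\}$, then every subfinite $B\prec A$ is in $\X$, by \eqref{drop} and the induction hypothesis. So again $A\in\X$.

Every subfinite set is $\le$ some finite set, so the first assertion is proved. For the second, apply the first to the family $\{A\mid A\text{ finite}\Rightarrow A\in\X\}$.
\end{proof}

\begin{corollary}\label{proper}
If $\X$ contains each finite set all of whose finite proper subsets are in $\X$, then $\X$ contains all finite sets. If $\X$ contains each subfinite set all of whose proper subsets are in $\X$, then $\X$ contains all subfinite sets.
\end{corollary}

\begin{proof}
If $B$ is a proper subset of a subfinite $A$, then $B\prec A$, because this is a negation and we may count. Now apply Theorem \ref{ind}.
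\end{proof}

The first half of the corollary is the statement left open in \cite[Section 3]{B}. The next theorem shows that the relation $\prec$ cannot be enlarged.

\begin{theorem}\label{opt}
Let $\lhd$ be a relation between finite sets that is invariant under bijections in each argument. Suppose that $B\lhd A$ whenever $B$ is a complemented proper subset of $A$. Then induction along $\lhd$ is valid if and only if $B\lhd A$ always implies $B\prec A$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{ind}. For necessity, suppose that $B\lhd A$ and that $f:A\to B$ is one-to-one. We seek a contradiction, so we may count. Then $f(A)$ is either all of $B$ or a complemented proper subset of $B$. In either case, invariance gives $A\lhd B$.

Let $\X$ consist of the finite sets different from both $A$ and $B$. A set whose $\lhd$-predecessors are all in $\X$ is neither $A$ nor $B$, because each of these is a predecessor of the other. Induction along $\lhd$ therefore gives $A\in\X$, which is absurd.
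\end{proof}

\section{An Enumeration Principle}

The proof of Theorem \ref{ind} avoids enumerations by a device suited to that particular theorem. We now show that there is never any need to avoid them.

\begin{theorem}\label{enum}
Let $A$ be a finite object of a small topos $\E$. There are a topos $\E'$, a conservative logical functor $L:\E\to\E'$, a finite ordinal $V$ in $\E'$, and an epimorphism $V\to LA$.
\end{theorem}

\begin{corollary}\label{rule}
Let $T$ be any intuitionistic type theory, and let $\varphi(A)$ be one of its formulas, where $A$ ranges over subsets of a type $U$. Extend $T$ by a constant $A$, a new type $V$, symbols $<$ and $e:V\to U$, and axioms saying that $(V,<)$ is a finite ordinal and that $A$ is the range of $e$. If the extension proves $\varphi(A)$, then $T$ proves $\varphi(A)$ for all finite $A$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{enum} to the generic finite subset of $U$, in the slice over $KU$ of the topos generated by $T$. The extension of $T$ has a model in $\E'$, and $L$ reflects the validity of $\varphi(A)$.
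\end{proof}

The extension includes all higher types over $V$, with full comprehension. For example, the argument that Blass gave using the natural numbers can be carried out in it. Let $\X$ satisfy the first hypothesis of Corollary \ref{proper}. By induction on $j\le V+1$, every finite set admitting no one-to-one map from $j$ is in $\X$, and $A$ admits none from $V+1$. So Corollary \ref{rule} gives a second answer to his question.

The theorem is sharp in two respects. First, the topos constructed in \cite[Section 3]{B} shows that one cannot always take $\E'$ to be $\E$ or a slice of $\E$. Second, one cannot require $\E'$ to have a natural numbers object. To see this, let $\E$ be the topos of finite sets of a model of $\mathrm{PA}+\neg\mathrm{Con}(\mathrm{PA})$. In $\E$, some finite ordinal carries a code of a proof of a contradiction in PA. Logical functors preserve this statement, and type theory with the axiom of infinity refutes it.

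The proof of Theorem \ref{enum} has two stages. In Section 5 we obtain an enumeration in an extension that preserves only first-order logic. In Section 6 we cut this extension down so that it preserves power objects. Both stages must handle sequences of possibly nonstandard length, although $\E$ may have no object of sequences. Both use the fact that sequences \emph{without repetitions}, of all lengths, can be coded in a single object. The rest of this section sets up the coding.

Call a functor $N$ from $\E$ to a topos $\M$ \emph{prime} if it preserves finite limits and finite unions of subobjects, including the empty union. We reason about $N$ in the internal logic of $\M$, and we allow $N$ to depend on parameters, that is, to take values in a slice of $\M$. The objects and formulas of $\E$ remain external. Each internal induction below involves only a fixed finite number of them.

Let $\theta(x_1,\dots,x_k)$ be a formula of the internal language of $\E$, and let $a_i\in N(X_i)$. We write $N\models\theta(\vec a)$ if $\vec a$ belongs to $N(\{\vec x\mid\theta(\vec x)\})$. Terms are evaluated by applying $N$ to the morphisms they define. Then $N\models a=b$ just when $a=b$, and we have the following transfer principle for arbitrary formulas $\theta_i,\psi_j$ and $k,l\ge0$.
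\begin{enumerate}
\item[(T)] If $\theta_1\land\dots\land\theta_k\Rightarrow\psi_1\lor\dots\lor\psi_l$ is valid in $\E$ and $N\models\theta_i(\vec a)$ for all $i$, then $N\models\psi_j(\vec a)$ for some $j$.
\end{enumerate}
Natural transformations between prime functors commute with terms and preserve $\models$. Note that $N(PX)$ is a distributive lattice, but it need not be the power set of $N(X)$.

Fix an object $X$ of $\E$. We code a sequence by its chain of initial segments, as Kuratowski \cite{K} coded orderings. Working in $\E$, let $C$ be the set of finite $c\subseteq PX$ whose union $|c|$ is a member of $c$. Put
\[
o=\{\emptyset\},\qquad c*x=c\cup\{\,|c|\cup\{x\}\,\}.
\]
Then
\begin{gather}
|o|=\emptyset,\qquad |c*x|=|c|\cup\{x\},\qquad x\in|c|\implies c*x=c,\label{c1}\\
c*x=c'*x'\implies(c=c'\land x=x')\ \lor\ x\in|c|\ \lor\ x'\in|c'|.\label{c2}
\end{gather}
Only \eqref{c2} needs proof. Its hypothesis gives $|c|\cup\{x\}=|c'|\cup\{x'\}$. Each $s\in c$ either belongs to $c'$ or equals this set, and in the latter case $x\in|c|$. By \eqref{or}, either $c\subseteq c'$ or $x\in|c|$. Symmetrically, either $c'\subseteq c$ or $x'\in|c'|$. Finally, if $c=c'$, then $x\in|c|\cup\{x'\}$, so $x\in|c|$ or $x=x'$.

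For a prime functor $N$, a finite ordinal $j$ of $\M$, and $z\in N(X)^j$, define by recursion
\[
c(z)=o*z_0*\dots*z_{j-1}\in N(C).
\]
We say that a relation $r$ is \emph{single-valued outside} a set $d$ if
\[
\forall c,y,y'\,\bigl((c,y)\in r\land(c,y')\in r\Rightarrow y=y'\lor c\in d\bigr).
\]

\begin{lemma}\label{code}
Let $F:\E\to\M$ be prime, and let $n$ be a finite ordinal of $\M$. There are $Z_j\in F(PC)$ and $r_{ij}\in F(P(C\times X))$, for $j\le n$ and $i<j$, with the following properties. Here $\eta:F\to N$ is any natural transformation to a prime functor, and $z\in N(X)^j$.
\begin{enumerate}
\item[(a)] $F\models$ ``$r_{ij}$ is single-valued outside $Z_j$.''
\item[(b)] $N\models(c(z),z_i)\in\eta r_{ij}$.
\item[(c)] If $N\models c(z)\in\eta Z_j$, then $z_a=z_b$ for some $a<b<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $Z_j$ for $j\le n+1$, and $r_{ij}$, by the following recursion. Each right side is a term of $\E$ applied to elements already defined.
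\begin{align*}
Z_0&=\emptyset,& Z_{j+1}&=\{o\}\cup\{c*x\mid c\in Z_j,\ x\in X\},\\
r_{j,j+1}&=\{(c*x,x)\mid c\in Z_{j+1},\ x\in X\},& r_{i,j+1}&=\{(c*x,y)\mid(c,y)\in r_{ij},\ x\in X\}.
\end{align*}
Induction and (T) give $F\models\dom r_{ij}\subseteq Z_{j+1}$, then $N\models c(z)\in\eta Z_{j+1}$, and then (b).

For (a) we use induction on $j$. The step is an implication valid in $\E$, with the earlier sets as variables, so we argue in $\E$ and apply (T). Take two pairs in $r_{i,j+1}$ with the same first component $c*x=c'*x'$. Here $c,c'\in Z_{j+1}$. If $x\in|c|$ or $x'\in|c'|$, that component equals $c$ or $c'$ and so lies in $Z_{j+1}$. By \eqref{c2}, the only other case is $c=c'$ and $x=x'$. If $i=j$, the second components then agree. If $i<j$, the induction hypothesis says that they agree or $c\in Z_j$, and the latter gives $c*x\in Z_{j+1}$.

For (c), we prove by induction on $m$ that a sequence $z$ of length at least $m$ with $N\models c(z)\in\eta Z_m$ has a repetition. This is vacuous for $m=0$. For the step, let $z$ be $z'$ followed by $y$. By \eqref{c1} and \eqref{c2}, the implication
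\[
c*y\in\{o\}\cup\{c'*x'\mid c'\in Z,\ x'\in X\}\implies y\in|c|\ \lor\ c\in Z\ \lor\ c*y\in Z
\]
is valid in $\E$. Apply (T) with $c=c(z')$ and $Z=\eta Z_m$. In the first case, \eqref{c1} and (T), used inductively along $z'$, show that $y$ is an entry of $z'$. In the other two cases, the induction hypothesis applies to $z'$ or to $z$.
\end{proof}

\section{Preserving First-Order Logic}

The aim of this section is the following approximation to Theorem \ref{enum}.

\begin{proposition}\label{fo}
Let $A$ be a finite object of a small topos $\E$. There are a small topos $\G$, a conservative functor $h:\E\to\G$ preserving finite limits and first-order logic, a finite ordinal $V$ in $\G$, and an epimorphism $e:V\to hA$.
\end{proposition}

We shall build a Kripke-style model out of prime functors, along the lines of Joyal's embedding theorem \cite[\S6.3]{MR}. The difficulty is that the worlds must form a \emph{set} in a universe $\M$ that may have no infinite sets. Lemma \ref{local} will produce new prime functors, and Lemma \ref{recode} will bring any finite part of one back into a fixed family. In both lemmas $\M$ is Boolean, and we argue classically inside it.

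\begin{lemma}\label{local}
Let $N:\E\to\M$ be prime, let $Z$ be an object of $\E$, and let $p$ be a prime filter in the lattice $N(PZ)$. There are a prime functor $N_p$, a natural transformation $\eta:N\to N_p$, and an element $\zeta\in N_p(Z)$ such that, for every formula $\theta$,
\[
N_p\models\theta(\eta\vec a,\zeta)\iff\{z\mid\theta(\vec a,z)\}\in p.
\]
Each $N_p(Y)$ is a quotient of a subset of $N(P(Z\times Y))$.
\end{lemma}

\begin{proof}
A \emph{name} of type $Y$ is an $r\in N(P(Z\times Y))$ such that $\dom r\in p$ and $N\models$ ``$r$ is single-valued outside $d$'' for some $d\in N(PZ)-p$. For names $r_1,\dots,r_k$, put
\[
\|\theta(\vec r)\|=\Bigl\{z\Bigm|\exists\vec y\,\Bigl(\bigwedge_i(z,y_i)\in r_i\land\theta(\vec y)\Bigr)\Bigr\}\in N(PZ).
\]
Say that $\theta(\vec r)$ \emph{holds} if this element is in $p$.

Since $p$ is prime, one $d\notin p$ serves for all of $r_1,\dots,r_k$. By (T) for $N$,
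\begin{gather*}
\|\bot\|=\emptyset,\qquad\|\top\|=\textstyle\bigcap_i\dom r_i,\qquad\|\theta\lor\psi\|=\|\theta\|\cup\|\psi\|,\\
\|\theta\|\cap\|\psi\|\subseteq\|\theta\land\psi\|\cup d,
\end{gather*}
and $\|\theta\|\subseteq\|\psi\|$ when $\theta\Rightarrow\psi$ is valid. Adding a dummy variable only intersects $\|\theta\|$ with the domain of a name. Identifying two variables that are assigned the same name changes $\|\theta\|$ only within $d$. Neither operation affects whether $\theta$ holds. Thus ``holds'' satisfies (T). In particular, ``$r=r'$ holds'' is an equivalence relation respected by all formulas. Let $N_p(Y)$ be the set of equivalence classes.

A morphism $g:Y_1\times\dots\times Y_k\to Y$ acts on names by sending $\vec r$ to
\[
r=\Bigl\{(z,g(\vec y))\Bigm|\bigwedge_i(z,y_i)\in r_i\Bigr\}.
\]
This is a name, and $g(\vec r)=r$ holds. By (T), the equations valid in $\E$ are respected, so $N_p$ is a functor preserving finite products. It preserves monomorphisms, again by (T). If $S\subseteq Y$ and $r\in S$ holds, then $r\cap(Z\times S)$ is a name of type $S$ for the same element. So $N_p(S)$ consists of the classes of those names $r$ for which $r\in S$ holds. It follows that $N_p$ preserves equalizers and finite unions, and that $N_p\models\theta$ just when $\theta$ holds.

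Finally, let $\eta a$ be the class of $Z\times\{a\}$, and let $\zeta$ be the class of the diagonal of $Z$.
\end{proof}

\begin{lemma}\label{recode}
Let $\eta:F\to N$ be a natural transformation between prime functors $\E\to\M$, and let $S$ be a finite subset of $N(X)$. There are a prime filter $p$ in $F(PC)$ and a one-to-one map $x\mapsto x'$ from $S$ into $F_p(X)$ such that
\[
N\models\theta(\eta\vec a,x_1,\dots,x_k)\iff F_p\models\theta(\eta\vec a,x'_1,\dots,x'_k)
\]
for every formula $\theta$, all parameters $\vec a$ from $F$, and all $x_1,\dots,x_k\in S$. On the right, $\eta$ is the map of Lemma \ref{local}.
\end{lemma}

\begin{proof}
List $S$ without repetitions as $z_0,\dots,z_{n-1}$, and put $c=c(z)$. By (T),
\[
p=\{s\in F(PC)\mid N\models c\in\eta s\}
\]
is a prime filter. By Lemma \ref{code}, $Z_n\notin p$ and each $r_{in}$ is a name. Let $z_i'$ be its class.

Say that a name $r$ \emph{denotes} an element $y$ of $N$ if $N\models(c,y)\in\eta r$. Thus $r_{in}$ denotes $z_i$, and $C\times\{a\}$ denotes $\eta a$. Suppose that the names $\vec r$ denote $\vec y$ and are single-valued outside $d\notin p$. By (T), $N\models\theta(\vec y)$ implies $N\models c\in\eta\|\theta(\vec r)\|$. The latter implies in turn that $N\models\theta(\vec y)$ or $N\models c\in\eta d$, and the second alternative is excluded by $d\notin p$. This proves the required equivalence. Taking $\theta$ to be equality shows that the map is one-to-one.
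\end{proof}

\begin{proof}[Proof of Proposition \ref{fo}]
Let $\mathcal L$ be the first-order language with a sort for each object of $\E$ and a relation symbol for each subobject of a finite product of objects. Let $T$ be the type theory whose basic types are these sorts and one more type $V$. Its symbols are those of $\mathcal L$, a relation $<$ on $V$, and a function $e:V\to A$. Its axioms are the $\mathcal L$-sentences valid in $\E$, together with the statements that $V$ is a finite ordinal and $e$ is surjective. (A sort of the form $PY$ is just a basic type of $T$.)

Let $\G$ be the topos generated by $T$. The axioms ensure that the evident functor $h:\E\to\G$ preserves finite limits and first-order logic. To see that it is conservative, we must show that an $\mathcal L$-sentence provable in $T$ is valid in $\E$.

Fix a proof. Let $\Phi$ be a finite set of $\mathcal L$-formulas, closed under subformulas, that contains the conclusion and the $\mathcal L$-axioms used. Let it also contain an atomic formula for each relation symbol of $\mathcal L$ used, and equality on each sort involved, including $A$. It suffices to interpret these symbols, along with $V$, $<$ and $e$, in some topos so that the axioms about $V$ and $e$ hold and a sentence of $\Phi$ is valid there if and only if it is valid in $\E$. Let $X$ be the sum of the sorts of $\Phi$, and let $C$ be its object of codes.

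\smallskip
\emph{The base topos.} Let $W$ be the sum of $A$ and the objects $P(C\times PY)$, where $Y$ is $1$ or a sort of $\Phi$. There is a surjection from a Boolean topos $\M$ to $\E$, with inverse image functor $F$, such that $F(W)$ is well-ordered in $\M$. Indeed, take the Boolean topos given by Barr's theorem. Over it, form the double-negation sheaves on the poset of finite linearly ordered subsets of the inverse image of $W$, ordered by end-extension. This poset is inhabited, so we obtain another surjection. The generic linear order puts every element in a finite initial segment, so it is a well-ordering.

We now work in $\M$. The functor $F$ is prime, and $F(A)$ is a finite ordinal. For each prime filter $p$ in $F(PC)$ and each $Y$ as above, the lattice $F_p(PY)$ is well-orderable, by the last assertion of Lemma \ref{local}. So the prime filter theorem holds for it.

Moreover, $\eta:F(A)\to F_p(A)$ is onto. Indeed, the top element of $F(PA)$ lies in $F(KA)$, the free semilattice on $F(A)$. It is therefore a finite join of singletons $\{a\}$ with $a\in F(A)$. Hence the top element of $F_p(PA)$ is the join of the corresponding $\{\eta a\}$. By (T) and induction along this join, each element of $F_p(A)$ equals some $\eta a$.

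\smallskip
\emph{The worlds.} A \emph{world} is a pair $w=(p,S)$, where $p$ is a prime filter in $F(PC)$ and $S$ is a finite subset of $F_p(X)$ that includes $F_p(A)$. As $F_p$ preserves finite sums, each element of $S$ has a unique sort. For $\vec a$ in $S$, write $w\models\theta(\vec a)$ for $F_p\models\theta(\vec a)$.

A \emph{morphism} $(p,S)\to(p',S')$ is a sort-preserving map $S\to S'$ that commutes with the maps from $F(A)$ and preserves satisfaction of the formulas of $\Phi$. It is \emph{faithful} if it also reflects satisfaction of these formulas. The worlds and morphisms form an internal category in $\M$. It has two extension properties, in which $y$ ranges over a sort $Y$ of $\Phi$.
\begin{enumerate}
\item[(E1)] If $w\models\exists y\,\theta(\vec a,y)$, then there are a faithful $f:w\to w'$ and an element $b$ of $w'$ with $w'\models\theta(f\vec a,b)$.
\item[(E2)] If $w\not\models\forall y\,(\theta(\vec a,y)\Rightarrow\psi(\vec a,y))$, then there are $f:w\to w'$ and an element $b$ of $w'$ with $w'\models\theta(f\vec a,b)$ and $w'\not\models\psi(f\vec a,b)$. The same holds with $y$ and $b$ omitted.
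\end{enumerate}

To prove them, let $w=(p,S)$, $N=F_p$, and $s=\{y\mid\theta(\vec a,y)\}\in N(PY)$. If $y$ is omitted, take $Y=1$. For (E2), $s$ is not below $\{y\mid\psi(\vec a,y)\}$, so some prime filter $q$ contains the former element and not the latter.

For (E1), consider the elements $\{y\in Y\mid t\}$, where $t\in N(\Omega)$ and $N\not\models t$. By (T), they are closed under finite joins, and $s$ is below none of them. Choose a prime filter $q$ that contains $s$ and none of them. By Lemma \ref{local}, the map $N\to N_q$ then reflects $\models$.

In both cases, $\zeta\in N_q(Y)$ is the desired witness. Apply Lemma \ref{recode} to the composite $F\to N\to N_q$ and to the image of $S$ in $N_q(X)$, with $\zeta$ adjoined unless $y$ is omitted. This yields $w'$, $f$ and $b$.

\smallskip
\emph{The interpretation.} Let $R$ be a set of morphisms out of $w$, closed under composition with further morphisms. Say that $R$ \emph{covers} $w$ if for every $f:w\to w'$ there is a faithful $g:w'\to w''$ with $gf\in R$. Since identities and composites of faithful morphisms are faithful, this is a Grothendieck topology on the opposite of the category of worlds. Taking $f$ to be the identity shows that every cover has a faithful member. Consequently, for $\theta\in\Phi$,
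\begin{equation}\label{closed}
\text{if $w'\models\theta(f\vec a)$ for all $f:w\to w'$ in a cover of $w$, then $w\models\theta(\vec a)$.}
\end{equation}

We use the topos of $\M$-valued sheaves for this topology. Interpret a sort $Y$ by the sheaf associated to the functor $(p,S)\mapsto S\cap F_p(Y)$, and interpret the relation symbols by means of $\models$. In the forcing clauses, quantifiers may be restricted to elements of worlds, because every section of the associated sheaf is locally such an element.

We claim that $w$ forces $\theta(\vec a)$ if and only if $w\models\theta(\vec a)$, for all $\theta\in\Phi$. The proof is by induction on $\theta$. For atomic formulas, use \eqref{closed}. The cases of $\top$ and $\land$ are immediate, and $\bot$ is never forced because covers are inhabited. If a disjunction or an existential formula is forced, then it is satisfied on a cover and hence at $w$, by \eqref{closed}. If it is satisfied, then it is forced, by (T) for a disjunction and by (E1) for an existential formula. If an implication or a universal formula is satisfied, then it is forced, by (T) and preservation along morphisms. If it is not satisfied, then (E2) shows that it is not forced.

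A sentence of $\Phi$ that is valid in $\E$ is satisfied by all worlds and hence is valid in the sheaf topos. For the converse, Lemma \ref{recode} with $N=F$ and $S=F(A)$ gives a world satisfying the same sentences as $F$. So a sentence of $\Phi$ that is valid in the sheaf topos is satisfied by $F$, and hence is valid in $\E$, since $F$ is conservative.

Finally, interpret $V$ as the constant sheaf on the finite ordinal $F(A)$, and $e$ as the map induced by $\eta$. Then $V$ is a finite ordinal, and $e$ is surjective because it is surjective at every world.
\end{proof}

\section{Preserving Power Objects}

We now deduce Theorem \ref{enum} from Proposition \ref{fo}. Fix $h:\E\to\G$, $V$ and $e$ as given there. Unless we say otherwise, we argue in the internal logic of $\G$.

The functor $h$ is prime, and for first-order formulas $h\models\theta$ means that $\theta$ is true in $\G$. By extensionality, $h\Omega$ is a Heyting subalgebra of the algebra of truth values, and $h(PY)$ is a family of subsets of $hY$. There may be other subsets of $hY$, and this is why $h$ need not be logical. We shall select a class of predicates on the sets $(hX)^I$ that satisfies comprehension without creating any of these other subsets.

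A \emph{clone} $\cS$ on a set $Z$ assigns to each object $Y$ of $\E$ a set $\cS_Y$ of functions $Z\to hY$, subject to two conditions. Constant functions belong to $\cS_Y$. If $g:Y_1\times\dots\times Y_k\to Y$ is a morphism of $\E$ and $f_i\in\cS_{Y_i}$, then $hg(f_1,\dots,f_k)\in\cS_Y$. Statements about all clones are to be read as schemas.

The predicates in $\cS_\Omega$ are closed under the Heyting operations. By induction, they are also closed under conjunctions and disjunctions indexed by finite ordinals. Similarly, if all components of $t:Z\to(hX)^j$ are in $\cS_X$, then $z\mapsto c(t(z))$ is in $\cS_C$.

A \emph{sort} will now be a pair $(X,I)$, where $X$ is an object of $\E$ with a chosen global element and $I$ is an object of $\G$ with the structure of a finite ordinal. Its \emph{carrier} is $(hX)^I$. A \emph{context} $\Gamma$ is an (external) finite list of sorts, and $|\Gamma|$ is the product of their carriers. The \emph{coordinates} of $\Gamma$ are the projections $|\Gamma|\to hX$, one for each $(X,I)$ in the list and each $i\in I$.

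\begin{lemma}\label{nf}
For each context $\Gamma$ there are a clone $\cT^\Gamma$ on $|\Gamma|$ containing the coordinates, a sort $\Pi$, and a predicate $\In$ on $|\Gamma|\times|\Pi|$ such that:
\begin{enumerate}
\item[(a)] Every $R\in\cT^\Gamma_\Omega$ equals $\In(-,s)$ for some $s\in|\Pi|$.
\item[(b)] If $\cS$ is any clone on a set $Z$, and all components of $t:Z\to|\Gamma|$ and $s:Z\to|\Pi|$ are in $\cS$, then $\In(t,s)\in\cS_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is a single sort $(X,I)$. We use Lemma \ref{code} with $F=N=h$ and $n=I$. Put a function $f:(hX)^I\to hY$ into $\cT^\Gamma_Y$ if, for every $j\le I$ and every $\rho:I\to j$, there is an $r\in h(P(C\times Y))$, single-valued outside $Z_j$, such that
\[
(c(z),f(z\rho))\in r\quad\text{for all }z\in(hX)^j.
\]
Here $z\rho$ is the composite $I\to j\to hX$. For the $i$-th coordinate we can take $r=r_{\rho(i),j}$, and for a constant $y$ we can take $r=C\times\{y\}$. If $r_1,\dots,r_k$ work for $f_1,\dots,f_k$, then $\{(c,g(\vec y))\mid\bigwedge_i(c,y_i)\in r_i\}$ works for $hg(f_1,\dots,f_k)$. So $\cT^\Gamma$ is a clone containing the coordinates.

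Let $D$ be the finite ordinal of all triples $(j,\sigma,\rho)$ with $j\le I$, $\sigma:j\to I$ and $\rho:I\to j$. Let $\Pi=(PC,D)$, with chosen element $\emptyset$, and define
\[
\In(x,s)\iff\bigwedge_{d=(j,\sigma,\rho)\in D}\bigl(x\sigma\rho=x\Rightarrow c(x\sigma)\in s_d\bigr).
\]
The equation $x\sigma\rho=x$ is a conjunction, indexed by $I$, of equations between components. So (b) follows from the closure properties of clones.

For (a), let $R\in\cT^\Gamma_\Omega$. For each $d=(j,\sigma,\rho)$, choose a relation $r_d$ that works for $R$, $j$ and $\rho$. Put $s_d=\{c\mid(c,\top)\in r_d\}$. If $R(x)$ holds and $x\sigma\rho=x$, then $(c(x\sigma),\top)\in r_d$. So $R(x)$ implies $\In(x,s)$.

Conversely, assume $\In(x,s)$. We show by induction on $j$ that $R(x)$ holds whenever $x\sigma\rho=x$ for some $d=(j,\sigma,\rho)\in D$. Put $z=x\sigma$. Both $(c(z),\top)$ and $(c(z),R(x))$ are in $r_d$. So either $R(x)$ holds or $c(z)\in Z_j$. In the second case, Lemma \ref{code}(c) gives $a<b<j$ with $z_a=z_b$. Delete $b$ from the domain of $\sigma$, redirect the value $b$ of $\rho$ to $a$, and renumber. This gives $(j-1,\sigma',\rho')\in D$ with $x\sigma'\rho'=x$, and the induction hypothesis applies. The case $j=I$, $\sigma=\rho=\mathrm{id}$ now yields $R(x)$.

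For a general context $(X_1,I_1),\dots,(X_l,I_l)$, put $X=\prod_kX_k$ and $I=\sum_kI_k$. Let $\pi:(hX)^I\to|\Gamma|$ extract the $k$-th component of the $i$-th entry for each $i\in I_k$. It has a section $\iota$, which fills in the other components with the chosen elements. Define $\cT^\Gamma=\{f\mid f\pi\in\cT^{(X,I)}\}$ and $\In(\gamma,s)=\In(\iota\gamma,s)$. Each component of $\pi$ or $\iota$ is obtained by applying a morphism of $\E$ to a coordinate. So the required properties follow from those for $(X,I)$.
\end{proof}

Call the predicates in $\cT^\Gamma_\Omega$ \emph{tame}. Combining (a) with (b), for constant $s$, gives a substitution rule.
\begin{enumerate}
\item[(S)] If $R$ is tame on $|\Gamma|$ and all components of $t:Z\to|\Gamma|$ are in a clone $\cS$, then $R\circ t\in\cS_\Omega$.
\end{enumerate}
In particular, tameness is preserved by substituting coordinates or constants for coordinates.

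\begin{lemma}\label{quant}
\textup{(a)} If $R$ is tame in the context $\Gamma,(Y,1)$, there is an $f\in\cT^\Gamma_{PY}$ such that $R(\gamma,y)\Leftrightarrow y\in f(\gamma)$.

\textup{(b)} If $R$ is tame in the context $\Gamma,(X,I)$, then $\forall x\,R(\gamma,x)$ and $\exists x\,R(\gamma,x)$ are tame in the context $\Gamma$.
\end{lemma}

\begin{proof}
(a) For each object $W$ of $\E$, let $\cS_W$ consist of the functions $(\gamma,y)\mapsto f(\gamma)(y)$ with $f\in\cT^\Gamma_{W^Y}$. Exponentiating morphisms of $\E$ by $Y$ shows that $\cS$ is closed under them. The morphisms $W\to W^Y$ that form constant functions show that $\cS$ contains the constants and the coordinates of $\Gamma$. Taking $f$ constantly equal to the identity of $Y$ shows that it contains $(\gamma,y)\mapsto y$. By (S), $R\in\cS_\Omega$.

(b) Let $x[i:=y]$ be $x$ with its $i$-th entry replaced by $y$. By (S), the predicate $R(\gamma,x[i:=y])$ is tame in $\gamma,x,y$. By (a), it has the form $y\in f(\gamma,x)$ with $f$ in the clone of $\Gamma,(X,I)$. Compose $f$ with the morphism $\forall:PX\to\Omega$ of $\E$. Since $h$ preserves first-order logic, this shows that $\forall y\in hX\,R(\gamma,x[i:=y])$ is tame.

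By induction on $j\le I$, it follows that the result of quantifying the first $j$ entries of $x$ is tame. For $j=I$, the result does not depend on $x$, and we substitute a constant sequence for $x$. The argument for $\exists$ is the same.
\end{proof}

To turn the tame predicates into a topos, we use a theorem of Pitts \cite[Theorem 4.2]{P}. Let $\mathbf P$ be a first-order hyperdoctrine with equality over a category with finite products. Its category of partial equivalence relations and functional relations interprets first-order logic. That category is a topos provided that, for each object $\Gamma$, there are an object $\Pi$ and $\In\in\mathbf P(\Gamma\times\Pi)$ such that every $R\in\mathbf P(\Gamma\times\Theta)$ satisfies
\begin{equation}\label{ca}
\forall\vartheta:\Theta\ \exists s:\Pi\ \forall\gamma:\Gamma\ \bigl(\In(\gamma,s)\Leftrightarrow R(\gamma,\vartheta)\bigr).
\end{equation}

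\begin{proof}[Proof of Theorem \ref{enum}]
Arguing externally now, take the category of contexts, whose morphisms permute, repeat and omit sorts. Let $\mathbf P(\Gamma)$ consist of those subobjects of $|\Gamma|$ whose tameness is valid in $\G$. These subobjects are closed under the Heyting operations, under substitution by (S), and under quantifiers by Lemma \ref{quant}(b). They include equality, since equality on a carrier is a conjunction indexed by a finite ordinal. So $\mathbf P$ is a first-order hyperdoctrine whose logic is computed as in $\G$.

The predicate $\In$ of Lemma \ref{nf} is tame, by part (b) of that lemma. If $R$ is tame, then so is each $R(-,\vartheta)$, by (S). Hence part (a) gives \eqref{ca}. So the partial equivalence relations of $\mathbf P$ form a topos $\E'$. Taking quotients in $\G$ defines a functor $Q:\E'\to\G$ that preserves finite limits and first-order logic. It is conservative, because the converse of a tame relation is tame.

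For an object $Y$ of $\E$, let $LY$ be the sort $(Y+1,1)$ with the partial equivalence relation of equality on the summand $Y$. Let $L$ send morphisms to their graphs. Then $QL\cong h$. It follows that $L$ is conservative and preserves finite limits and first-order logic.

To see that $L$ preserves power objects, consider a subobject of $B\times LY$ in $\E'$. It is represented by a tame predicate $R(\vartheta,y)$. By Lemma \ref{quant}(a), applied to $Y+1$ and followed by restriction to $Y$, for each $\vartheta$ there is an $s\in h(PY)$ with
\[
\forall y\in hY\,\bigl(y\in s\Leftrightarrow R(\vartheta,y)\bigr).
\]
This $s$ is unique, by extensionality. The displayed formula is tame, so it defines a morphism $B\to L(PY)$, the only one classifying the given subobject. Thus $L$ is logical.

It remains to find $V$ in $\E'$. Let $\chi_v\in(h2)^V$ be the characteristic function of $\{v\}$. The predicates
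\[
\bigvee_v(\chi=\chi_v\land\chi'=\chi_v),\qquad
\bigvee_{v<v'}(\chi=\chi_v\land\chi'=\chi_{v'}),\qquad
\bigvee_v(\chi=\chi_v\land y=e(v))
\]
are tame. They define an object $V'$ of $\E'$, a relation on it, and a morphism $V'\to LA$, which $Q$ sends to $V$, $<$ and $e$. Since $Q$ reflects the validity of first-order statements, the relation is a trichotomous strict order and the morphism is an epimorphism.

Finally, let $K$ be the object of finite subsets of $V'$ in $\E'$. By extensionality, $QK$ is a family of subsets of $V$. It contains $\emptyset$ and is closed under adjoining elements, as these are first-order properties of the membership relation. Since $V$ is finite, $V\in QK$. So the first-order statement that some member of $K$ contains all elements of $V'$ is valid in $\E'$. Thus $V'$ is a finite ordinal.
\end{proof}

Theorem \ref{enum} enumerates one finite object, possibly a generic one. We do not know whether it is also conservative to add a single decidable type whose finite subsets enumerate all the finite subsets of $U$ at once.

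\section{The Dual Pigeonhole Principle without Complements}

Blass's dual pigeonhole principle \cite[Theorem 2]{B} says that a map from a finite, complemented, proper subset of $B$ into $B$ omits some element of $B$. In view of Corollary \ref{proper}, one might hope to delete ``complemented'' here too. We close by showing exactly what this would cost.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item[(a)] Whenever $A$ is a finite proper subset of a set $B$ and $f:A\to B$, some element of $B$ is not in the range of $f$.
\item[(b)] De Morgan's law: $\neg(u\land v)\Rightarrow\neg u\lor\neg v$ for all truth values $u$ and $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). By ordinary induction, $\neg\forall x\in W\,\varphi(x)$ implies $\exists x\in W\,\neg\varphi(x)$ for every finite $W$. Given $A$, $B$ and $f$, take $b\in B-A$ and put $W=A\cup\{b\}$. Then $W$ is not included in $f(A)$, since this is a negation and we may count. So some element of $W$ is outside the range of $f$.

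Now assume (a), and suppose $\neg(u\land v)$. Let $B=\{a,b,c\}$, where $a\ne b$, where $a=c$ if and only if $u$, and where $b=c$ if and only if $v$. These conditions define an equivalence relation on $1+1+1$, because $\neg(u\land v)$, and we take $B$ to be the quotient. The set $A=\{a\}$ is a finite proper subset of $B$. Let $f(a)=c$. By (a), some $x\in B$ differs from $c$. If $x=a$ we get $\neg u$, if $x=b$ we get $\neg v$, and $x=c$ is impossible.
\end{proof}

\end{document}
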